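\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{de}{Definition}
\newtheorem{fakt}[de]{Fact}
\newtheorem{tw}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\EE}{\mathbb{E}}

\title{Idempotents outside the Shilov boundary\\ of a measure algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study the Shilov boundary of the algebra $M(G)$ of measures on a non-discrete locally compact abelian group. By a theorem of J.~L.~Taylor, this boundary lies in the closure of the set of generalized characters of idempotent modulus. We prove that the two sets never coincide. Even a symmetric idempotent can lie outside the boundary, and away from the dual group the boundary is nowhere dense in Taylor's set. The proof rests on an inequality between two measures which holds on the boundary but does not come from divisibility. It also gives two measures which are jointly bounded below on $L^{1}(G)$ and yet generate a proper ideal of $M(G)$.
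\end{abstract}

\section{Introduction}
Throughout the paper $G$ is a non-discrete locally compact abelian group with dual group $\Gamma$, and $M(G)$ is the convolution algebra of complex regular Borel measures on $G$. We write $\MM$ for its maximal ideal space and $\partial$ for its Shilov boundary. For $\omega\in M(G)$, the symbols $r(\omega)$ and $\omega^{k}$ denote the spectral radius and the $k$-th convolution power (the background may be found in \cite{r} and \cite{k}). The elements of $\MM$ which do not vanish on $L^{1}(G)$ are the evaluations of the Fourier--Stieltjes transform. They form an open set, which we identify with $\Gamma$, and $\Gamma\subset\partial$. However, $\Gamma$ is not dense in $\partial$. This is a strong form of the Wiener--Pitt phenomenon (see \cite{gm} for the classical theory and \cite{o}, \cite{osw} for recent developments).

We use \v{S}re\u{\i}der's description of $\MM$ by generalized characters (see \cite{s} or Chapter 5 of \cite{gm}). For $\chi\in\MM$ and a positive measure $\mu$ there is a function $\chi_{\mu}\in L^{\infty}(\mu)$, $|\chi_{\mu}|\leq 1$, such that $\chi(\omega)=\int\chi_{\mu}\,d\omega$ for all $\omega\ll\mu$. For positive $\mu,\nu$ these functions satisfy
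\begin{gather*}
\chi_{\nu}=\chi_{\mu}\quad\nu\text{-a.e., if }\nu\ll\mu,\\
\chi_{\mu\ast\nu}(x+y)=\chi_{\mu}(x)\chi_{\nu}(y)\quad(\mu\times\nu)\text{-a.e.}
\end{gather*}
Conversely, every non-zero family of functions of modulus at most $1$ with these two properties defines an element of $\MM$. Hence for $\chi,\psi\in\MM$ the pointwise operations give new elements $\chi\psi$, $|\chi|$, $\sgn\chi$ and $|\chi|^{z}\sgn\chi$ of $\MM$. Here $\mathrm{Re}\,z\geq 0$, and the last two functions are zero wherever $\chi$ is zero. The product is separately continuous.

A measure is called symmetric if it is invariant under $x\mapsto -x$. A character $\chi\in\MM$ is called symmetric if $\chi(\widetilde{\omega})=\overline{\chi(\omega)}$ for all $\omega$, where $\widetilde{\omega}(E)=\overline{\omega(-E)}$.
\begin{de}
A character $\chi\in\MM$ has \textbf{idempotent modulus} if $|\chi|^{2}=|\chi|$. The set of these characters will be denoted by $\HH$. If $\chi^{2}=\chi$, we call $\chi$ an \textbf{idempotent}.
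\end{de}
The simplest idempotent outside $\Gamma$ is $h_{d}(\omega)=\sum_{x}\omega(\{x\})$. The importance of $\HH$ comes from the following result of 1965 (see \cite{t1}).
\begin{tw}[Taylor]\label{tay}
$\partial\subset\overline{\HH}$.
\end{tw}
This inclusion is the classical tool for finding points outside $\partial$. Taylor \cite{t2} gave a group for which $\partial\neq\MM$, and Johnson \cite{j} treated the real line (for arbitrary $G$ see Chapter 8 of \cite{gm}). In the opposite direction, many elements of $\HH$ are known to lie in $\partial$. For example, $h_{d}\in\overline{\Gamma}$. General criteria are given in \cite{hmp}, and a criterion for Fourier--Stieltjes algebras in \cite{owa}. Brown and Moran (\cite{bm1}, \cite{bm2}) proved that $h_{d}$ is not a strong boundary point, and that it is even the centre of an analytic disc. So $\HH$ is larger than the strong boundary, but this does not decide whether the closures of these two sets differ.

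The problem of describing $\partial$ goes back to Taylor's work (see \cite{t3} and Chapters 8 and 13 of \cite{gm}), and Theorem \ref{tay} leaves the following question.
\begin{quote}
\emph{Is $\partial=\overline{\HH}$? Equivalently, does every character of idempotent modulus belong to the Shilov boundary of $M(G)$?}
\end{quote}
To our knowledge it has not been answered for any non-discrete group. We answer it in the negative for all of them. There is always a symmetric idempotent outside $\partial$ (Theorem \ref{main}), and the set $\HH\setminus\partial$ is in fact dense in $\overline{\HH}\setminus\Gamma$ (Theorem \ref{dense}).

The plan of the proof has parallels in the paper \cite{ow} of Ohrysko and Wojciechowski on spectrally reasonable measures. They replace a spectral property which is not preserved by the algebraic operations with a stronger one which is. Then, developing an idea of Hatori and Sato \cite{hs}, they hide a bad measure by adding a good one orthogonal to it, and afterwards expose it again. We do something similar with the relation ``$\mu$ divides $\nu$''. The stable relation is introduced in Section 2, where we also hide a negative coefficient of a quotient $\nu/\mu$. In Section 3 the hidden defect is amplified until it becomes singularity. In Section 4 the modulations of $\mu$, a tool which also appears in \cite{ow}, are used to isolate the required character.

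We begin with two properties of $\HH$. The second one is proved by Taylor's argument for Theorem \ref{tay}.
\begin{prop}\label{basic}
Let $\chi\in\MM\setminus\Gamma$.
\begin{enumerate}
\item If $\chi\in\overline{\HH}$, then $\chi\in\overline{\HH\setminus\Gamma}$.
\item $|\chi(\omega)|\leq\sup\{|\psi(\omega)|:\psi\in\HH\setminus\Gamma\}$ for every $\omega\in M(G)$.
\end{enumerate}
\end{prop}
\begin{proof}
The idempotent $h=|\sgn\chi|$ vanishes on $L^{1}(G)$. If $\chi_{i}\in\HH$ and $\chi_{i}\to\chi$, then $\chi_{i}h\in\HH\setminus\Gamma$ and $\chi_{i}h\to\chi h=\chi$. This proves the first statement.

The function $z\mapsto(|\chi|^{z}\sgn\chi)(\omega)$ is bounded and continuous for $\mathrm{Re}\,z\geq0$ and holomorphic for $\mathrm{Re}\,z>0$. By the Phragm\'en--Lindel\"of theorem, its value $\chi(\omega)$ at $z=1$ is bounded by its supremum on the imaginary axis. For imaginary $z$ we have $|\chi|^{z}\sgn\chi\in\HH\setminus\Gamma$.
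\end{proof}
Our test for lying outside the boundary is the following.
\begin{fakt}\label{test}
Let $\mu,\nu$ be probability measures such that $r(\nu\ast\omega)^{2}\leq r(\mu\ast\omega)r(\omega)$ for all $\omega\in M(G)$. Then $|\varphi(\nu)|^{2}\leq|\varphi(\mu)|$ for all $\varphi\in\partial$.
\end{fakt}
\begin{proof}
Fix $\varphi\in\partial$ and $0<\varepsilon<1$. Let $O$ be the set of all $\psi\in\MM$ with $|\psi(\mu)-\varphi(\mu)|<\varepsilon$ and $|\psi(\nu)-\varphi(\nu)|<\varepsilon$. As $O$ is an open set meeting the Shilov boundary, there is $\omega$ with $r(\omega)=1$ and $|\psi(\omega)|\leq\varepsilon$ for $\psi\notin O$. Then $r(\mu\ast\omega)\leq|\varphi(\mu)|+\varepsilon$. The Gelfand transform of $\omega$ attains its maximal modulus in $O$, so $r(\nu\ast\omega)\geq|\varphi(\nu)|-\varepsilon$. It remains to let $\varepsilon\to0$.
\end{proof}
The hypothesis holds if $\nu=\mu\ast\rho$ with a probability measure $\rho$. This case is of no use to us, because every character annihilating $\mu$ then annihilates $\nu$. We need the same inequality for a measure $\nu$ none of whose powers has anything in common with the multiples of $\mu$.

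\section{Control}
For $\tau\in M(G)$ and $g\in C_{0}(G)$ put
\begin{equation*}
A_{\tau}g(x)=\int g(x+y)\,d\tau(y).
\end{equation*}
Then $A_{\tau}g\in C_{0}(G)$, $A_{\tau}A_{\omega}=A_{\tau\ast\omega}$ and $\int g\,d(\tau\ast\omega)=\int A_{\tau}g\,d\omega$.
\begin{de}
Let $\mu,\nu$ be probability measures. We say that $\mu$ \textbf{controls} $\nu$ if there is $\rho\in M(G)$ such that $\nu=\mu\ast\rho$ and
\begin{equation}\label{con}
A_{\mu}|A_{\rho}g|^{2}\leq A_{\nu}|g|^{2}\quad\text{for all }g\in C_{0}(G).
\end{equation}
\end{de}
For a probability measure $\rho$ this is the Cauchy--Schwarz inequality. The point is that $\rho$ may change sign and that no bound on $\|\rho\|$ is imposed, so divisibility may be lost in a limit.

The notion is borrowed from information theory. Condition \eqref{con} is a dual form, for additive noise, of the ``less noisy'' order of K\"orner and Marton \cite{km}, in its description by the $\chi^{2}$-divergence due to Makur and Polyanskiy \cite{mp}. It is known there that this order is stable under products and is weaker than degradation, which corresponds to positive $\rho$. We prove all that we need.
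\begin{lem}\label{stab}
The relation of control has the following properties:
\begin{enumerate}
\item If $\mu_{1}$ controls $\nu_{1}$ and $\mu_{2}$ controls $\nu_{2}$, then $\mu_{1}\ast\mu_{2}$ controls $\nu_{1}\ast\nu_{2}$.
\item If $\mu$ controls $\nu$, then $\|\nu\ast\omega\|^{2}\leq\|\mu\ast\omega\|\,\|\omega\|$ for all $\omega\in M(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\rho_{1},\rho_{2}$ be the measures from the definition. The operators $A_{\tau}$ commute and are positive for $\tau\geq0$, so
\begin{equation*}
A_{\mu_{1}}A_{\mu_{2}}|A_{\rho_{2}}A_{\rho_{1}}g|^{2}\leq A_{\mu_{1}}A_{\nu_{2}}|A_{\rho_{1}}g|^{2}=A_{\nu_{2}}A_{\mu_{1}}|A_{\rho_{1}}g|^{2}\leq A_{\nu_{2}}A_{\nu_{1}}|g|^{2}.
\end{equation*}
For the second statement take $g\in C_{0}(G)$ with $|g|\leq1$ and put $u=A_{\rho}g$. By \eqref{con} we have $A_{\mu}|u|^{2}\leq1$. Since $|\mu\ast\omega|\leq\mu\ast|\omega|$, the Cauchy--Schwarz inequality gives
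\begin{gather*}
\Big|\int g\,d(\nu\ast\omega)\Big|^{2}=\Big|\int u\,d(\mu\ast\omega)\Big|^{2}\leq\|\mu\ast\omega\|\int|u|^{2}\,d(\mu\ast|\omega|)\\
=\|\mu\ast\omega\|\int A_{\mu}|u|^{2}\,d|\omega|\leq\|\mu\ast\omega\|\,\|\omega\|.\qedhere
\end{gather*}
\end{proof}
The last inequality does not involve $\rho$, and so it survives the passage to a limit.
\begin{tw}\label{lim}
Let $(\mu_{i})$ and $(\nu_{i})$ be nets of probability measures, carried by one compact set and converging weak$^{\ast}$ to $\mu$ and $\nu$. If $\mu_{i}$ controls $\nu_{i}$ for every $i$, then
\begin{equation}\label{norm}
\|\nu^{k}\ast\omega\|^{2}\leq\|\mu^{k}\ast\omega\|\,\|\omega\|\quad\text{for all }k\geq1\text{ and }\omega\in M(G),
\end{equation}
and
\begin{equation}\label{bound}
|\varphi(\nu)|^{2}\leq|\varphi(\mu)|\quad\text{for all }\varphi\in\partial.
\end{equation}
\end{tw}
\begin{proof}
Let $K$ be the compact set and let $f\in L^{1}(G)$. The continuous map $K\ni x\mapsto\delta_{x}\ast f\in L^{1}(G)$ is a uniform limit of finite sums $\sum_{j}\phi_{j}(x)f_{j}$ with $\phi_{j}\in C(K)$ and $f_{j}\in L^{1}(G)$. Hence $\mu_{i}\ast f\to\mu\ast f$ in norm. By iteration $\mu_{i}^{k}\ast f\to\mu^{k}\ast f$, and the same holds for $\nu_{i}$. So Lemma \ref{stab} gives \eqref{norm} for $\omega\in L^{1}(G)$.

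If $(e_{t})$ is the usual approximate identity of $L^{1}(G)$, then $\|\tau\ast e_{t}\|\to\|\tau\|$ for every $\tau\in M(G)$. This extends \eqref{norm} to all measures. Finally, replace $\omega$ by $\omega^{k}$ in \eqref{norm} and take $k$-th roots. In the limit we obtain the hypothesis of Fact \ref{test}.
\end{proof}
We turn to the basic example. Fix $n\geq1$ and put
\begin{equation*}
\eta=\frac{1}{2n},\qquad\kappa=\frac{\eta}{8},\qquad s=1-\kappa(1+\eta).
\end{equation*}
Consider the following polynomials in two variables $a,b$:
\begin{gather*}
q=\frac{1+a}{2},\qquad\rho=s\,\frac{1+a}{2}+\kappa b\big(1-(1-\eta)a+a^{2}\big),\\
p=q\rho=s\Big(\frac{1+a}{2}\Big)^{2}+\frac{\kappa}{2}\,b\,(1+\eta a+\eta a^{2}+a^{3}).
\end{gather*}
The coefficients of $p$ are non-negative and add up to $1$. The second summand of $\rho$ is the bad one. The first summand has disjoint support and is large enough to hide it, as the next proposition shows. But the bad summand is isolated again in the terms of highest degree in $b$. Indeed, if $p^{n}=\sum c_{il}a^{i}b^{l}$, then
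\begin{equation}\label{coef}
c_{0n}=(32n)^{-n},\qquad c_{1n}=n\eta\,c_{0n}=\tfrac12(32n)^{-n}.
\end{equation}
The inequality $c_{1n}<c_{0n}$ shows that $p^{n}/q$ has a negative coefficient.
\begin{prop}\label{mask}
If $a$ and $b$ are replaced by finitely supported probability measures on $G$, then the measure $q$ controls the measure $p$.
\end{prop}
\begin{proof}
First we treat $a,b$ as variables. Put $d=\frac{1-a}{2}\rho$, so that $\rho=p+d$ and $a\rho=p-d$. The coefficients $p_{il}$ and $d_{il}$ at $a^{i}b^{l}$, listed for $i=0,1,2,3$, are
\begin{align*}
(p_{i0})&=\tfrac{s}{4}(1,2,1,0),&(d_{i0})&=\tfrac{s}{4}(1,0,-1,0),\\
(p_{i1})&=\tfrac{\kappa}{2}(1,\eta,\eta,1),&(d_{i1})&=\tfrac{\kappa}{2}(1,\eta-2,2-\eta,-1).
\end{align*}
Thus $\sum d_{il}=0$ and, summing over the indices with $p_{il}>0$,
\begin{equation*}
\sum\frac{d_{il}^{2}}{p_{il}}=\frac{s}{2}+\kappa\,\frac{\eta+(2-\eta)^{2}}{\eta}\leq\frac12+\frac{4\kappa}{\eta}=1.
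\end{equation*}
So in the $L^{2}$-space with weights $p_{il}$ the functions $1$ and $d_{il}/p_{il}$ are orthogonal and have norm at most $1$. For arbitrary complex numbers $t_{il}$, the parallelogram law and Bessel's inequality give
\begin{equation}\label{bes}
\begin{split}
\frac12\Big|\sum\rho_{il}t_{il}\Big|^{2}+\frac12\Big|\sum\rho_{il}t_{i+1,l}\Big|^{2}&=\Big|\sum p_{il}t_{il}\Big|^{2}+\Big|\sum d_{il}t_{il}\Big|^{2}\\
&\leq\sum p_{il}|t_{il}|^{2}.
\end{split}
\end{equation}

Now let $a,b$ be measures. By translation invariance it is enough to check \eqref{con} at the point $0$. Take independent random variables $X_{1},X_{2},X_{3},Y$ with laws $a,a,a,b$ and put $t_{il}=g(X_{1}+\dots+X_{i}+lY)$ for $0\leq i\leq3$ and $l=0,1$. Then
\begin{equation*}
A_{\rho}g(0)=\EE\sum\rho_{il}t_{il},\qquad A_{\rho}g(X_{1})=\EE\Big[\sum\rho_{il}t_{i+1,l}\,\Big|\,X_{1}\Big].
\end{equation*}
By Jensen's inequality and \eqref{bes},
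\begin{equation*}
A_{q}|A_{\rho}g|^{2}(0)=\tfrac12|A_{\rho}g(0)|^{2}+\tfrac12\EE|A_{\rho}g(X_{1})|^{2}\leq\EE\sum p_{il}|t_{il}|^{2}=A_{p}|g|^{2}(0).\qedhere
\end{equation*}
\end{proof}

\section{Divisibility is lost in the limit}
In this section we convolve infinitely many copies of the above example. We need a quantitative form of singularity which is stable under small perturbations.
\begin{de}
Let $\lambda,\mu$ be probability measures and let $\varepsilon>0$. We say that $\lambda$ is \textbf{$\varepsilon$-separated from} $\mu$ if there is $f\in C_{0}(G)$ such that
\begin{equation*}
0\leq f\leq1,\qquad\int f\,d\lambda>1-\varepsilon,\qquad A_{\mu}f\leq\varepsilon\text{ on }G.
\end{equation*}
\end{de}
The last part of the next lemma is a variant of Rainwater's lemma \cite{ra}.
\begin{lem}\label{sep}
Let $\lambda,\lambda',\mu,\mu'$ be probability measures.
\begin{enumerate}
\item If $\lambda\ast\lambda'$ is $\varepsilon$-separated from $\mu$, then $\lambda$ is $\varepsilon$-separated from $\mu\ast\mu'$.
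\item If $\lambda$ is $\varepsilon$-separated from $\mu$, then so is $\lambda\ast\lambda'$ for all $\lambda'$ carried by a suitable neighbourhood of $0$.
\item The measure $\lambda$ is $\varepsilon$-separated from $\mu$ for every $\varepsilon>0$ if and only if $\lambda\perp\mu\ast\tau$ for every positive $\tau\in M(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first statement replace $f$ by $A_{\lambda'}f$. The second follows from the uniform continuity of $f$. If $\lambda$ is $\varepsilon$-separated from $\mu$ and $\tau\geq0$, then
\begin{equation*}
\|\lambda\wedge(\mu\ast\tau)\|\leq\int(1-f)\,d\lambda+\int f\,d(\mu\ast\tau)\leq\varepsilon(1+\|\tau\|),
\end{equation*}
which gives one implication in the third statement. For the other one put
\begin{equation*}
\Phi(f,\tau)=\int f\,d\lambda-\int A_{\mu}f\,d\tau,
\end{equation*}
where $f\in C_{0}(G)$, $0\leq f\leq1$, and $\tau\geq0$, $\|\tau\|\leq1$. Both sets are convex and the second is weak$^{\ast}$ compact. The function $\Phi$ is affine in each variable and weak$^{\ast}$ continuous in $\tau$. By the assumed singularity $\sup_{f}\Phi(f,\tau)=1$ for each $\tau$. The minimax theorem \cite{f} gives a single $f$ with $\Phi(f,\tau)>1-\varepsilon$ for all $\tau$. Now take $\tau=0$ and $\tau=\delta_{x}$, $x\in G$.
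\end{proof}
We write $kU$ for the sum of $k$ copies of a set $U\subset G$, and the words ``null'' and ``singular'' refer to Haar measure unless another measure is named. Until the end of Proposition \ref{amp} we fix a homomorphism $\theta$, not necessarily continuous, from $G$ to the unit circle. A \emph{$\theta$-neighbourhood} is a set of the form
\begin{equation*}
U=\{x\in V:|\theta(x)-1|<\delta\},
\end{equation*}
where $V$ is a compact symmetric neighbourhood of $0$ and $\delta>0$. Such a set is symmetric, and for each $k$ it contains $kU'$ for some $\theta$-neighbourhood $U'$.

Moreover, $U$ is not contained in a null set. Indeed, take a symmetric neighbourhood $V'$ of $0$ with $2V'\subset V$ and split it into finitely many pieces on which $\theta$ oscillates by less than $\delta$. One piece $B$ is not contained in a null set, and $B-x\subset U$ for $x\in B$.

The next lemma transfers the defect \eqref{coef} to $G$ in the presence of an arbitrary singular measure. The use of generic translates of a singular measure is classical (compare Chapters 6 and 8 of \cite{gm}).
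\begin{lem}\label{block}
Let $n\geq1$ and $c=\frac14(32n)^{-n}$. Let $\lambda$ be a singular probability measure, $U$ a $\theta$-neighbourhood and $\varepsilon>0$. Then there are symmetric probability measures $q,p$ with finite supports in $U$ and a function $F\in C_{c}(G)$, $-1\leq F\leq1$, such that $q$ controls $p$,
\begin{equation*}
A_{q}F\leq0\text{ on }G\quad\text{and}\quad\lambda\{w:A_{p^{n}}F(w)\geq c\}>1-\varepsilon.
\end{equation*}
\end{lem}
\begin{proof}
Choose an integer $N\geq10n^{2}/c$, a $\theta$-neighbourhood $D$ with $4D\subset U$, and a compact null set $C$ with $\lambda(C)>1-\varepsilon/2$. The set
\begin{equation*}
\mathcal{N}=\{v\in G:\lambda(C+v)>0\}
\end{equation*}
is $\sigma$-compact. It is null by Fubini's theorem, since $\int\lambda(C+v)\,dv=0$.

We claim that there are $x_{1},\dots,x_{N},y_{1},\dots,y_{N}\in D$ with the following property.
\begin{itemize}
\item[$(\ast)$] If a combination of these $2N$ elements has all its coefficients in $\{0,\pm1,\pm2\}$, and at least one coefficient is $\pm1$, then its value is not in $\mathcal{N}$.
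\end{itemize}
For each of the finitely many such combinations, the tuples violating $(\ast)$ form a null Borel subset of $\overline{D}^{2N}$, as we see by integrating first in a variable with coefficient $\pm1$. Let $Z$ be the union of these sets. Since $D$ is not contained in a null set, Fubini's theorem allows us to choose the coordinates in $D$ one by one so that the successive sections of $Z$ are null, and the last coordinate outside the last section. This proves the claim.

Put
\begin{equation*}
a=\frac{1}{2N}\sum_{j=1}^{N}(\delta_{x_{j}}+\delta_{-x_{j}}),\qquad b=\frac{1}{2N}\sum_{j=1}^{N}(\delta_{y_{j}}+\delta_{-y_{j}}),
\end{equation*}
and let $q,p$ be the measures from Proposition \ref{mask}. They are symmetric and carried by $4D$, and $q$ controls $p$.

By a \emph{word of type} $(i,l)$, where $0\leq i\leq3n$ and $0\leq l\leq n$, we mean a signed sum of $i$ of the $x_{j}$ with distinct indices and $l$ of the $y_{j}$ with distinct indices. Let $X=\{\pm x_{1},\dots,\pm x_{N}\}$ and let $T$ be the set of words of type $(0,n)$.

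Suppose that $t\in T$, $x\in X$, and $z$ is a word of type $(i,l)\neq(1,n)$. Then $t-z-x$ has a coefficient $\pm1$. If $l<n$, it is supplied by some $y_{j}$ occurring in $t$ but not in $z$. If $i=0$, it is supplied by $x$. If $i\geq2$, it is supplied by some $x_{j}$ occurring in $z$ whose index differs from that of $x$. Hence $(\ast)$ gives
\begin{equation*}
\lambda(C+T-z-x)=0.
\end{equation*}
By regularity there is an open set $O\supset C+T$ such that the union of all these finitely many sets $O-z-x$ has $\lambda$-measure less than $\varepsilon/2$. Let $E$ be the part of $C$ lying outside this union, so that $\lambda(E)>1-\varepsilon$.

Take $\phi\in C_{c}(G)$ with $0\leq\phi\leq1$, equal to $1$ on $C+T$ and to $0$ off $O$, and define
\begin{equation*}
F(w)=\phi(w)-\max_{x\in X}\phi(w+x).
\end{equation*}
As $X$ is symmetric, for all $w\in G$ and $x\in X$ we have
\begin{equation*}
F(w)+F(w+x)\leq\big(\phi(w)-\phi(w+x)\big)+\big(\phi(w+x)-\phi(w)\big)=0.
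\end{equation*}
Integrating with respect to $da(x)$ we obtain $A_{q}F\leq0$.

Now let $w\in E$. Then $F(w+z)=1$ for words $z$ of type $(0,n)$, $F(w+z)\geq-1$ for words of type $(1,n)$, and $F(w+z)\geq0$ for all other words. The measure $a^{i}\ast b^{l}$ is the law of a random signed sum with independent, uniformly distributed indices. This sum is a word of type $(i,l)$ unless an index is repeated, which has probability at most $(i^{2}+l^{2})/(2N)\leq5n^{2}/N$. Therefore, by \eqref{coef},
\begin{equation*}
A_{p^{n}}F(w)\geq c_{0n}-c_{1n}-\frac{10n^{2}}{N}\geq2c-c=c.\qedhere
\end{equation*}
\end{proof}
The margin $c$ is very small, but it depends only on $n$. So we can amplify it by a law of large numbers, while Lemma \ref{stab} keeps the control intact.
\begin{prop}\label{amp}
Let $n\geq1$. Let $\lambda$ be a singular probability measure, $U$ a $\theta$-neighbourhood and $\varepsilon>0$. Then there are symmetric probability measures $Q,P$ with finite supports in $U$ such that $Q$ controls $P$ and $\lambda\ast P^{n}$ is $\varepsilon$-separated from $Q$.
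\end{prop}
\begin{proof}
Let $c$ be as in Lemma \ref{block}. Choose an integer $L$ with $64/(Lc^{2})<\varepsilon/2$ and a $\theta$-neighbourhood $U_{1}$ with $LU_{1}\subset U$. For $j=1,\dots,L$ we apply Lemma \ref{block} to the singular measure $\lambda\ast(p_{1}\ast\dots\ast p_{j-1})^{n}$, the set $U_{j}$ and the number $\varepsilon/(2L)$. This gives $q_{j}$, $p_{j}$ and $F_{j}$. Before the next step we choose a $\theta$-neighbourhood $U_{j+1}\subset U_{j}$ so small that
\begin{equation}\label{osc}
|F_{j}(w+z)-F_{j}(w)|\leq c/8\quad\text{for }w\in G,\ z\in nLU_{j+1}.
\end{equation}
Put
\begin{equation*}
Q=q_{1}\ast\dots\ast q_{L},\qquad P=p_{1}\ast\dots\ast p_{L},\qquad S=\frac1L\sum_{j=1}^{L}F_{j}.
\end{equation*}
The measures $Q,P$ are carried by $U$, and $Q$ controls $P$ by Lemma \ref{stab}.

We use the following observation twice. If random variables $\xi_{1},\dots,\xi_{L}$ with $|\xi_{j}|\leq1$ are adapted to a filtration $(\mathcal{F}_{j})$, then the differences $\xi_{j}-\EE[\xi_{j}|\mathcal{F}_{j-1}]$ are orthogonal and have $L^{2}$-norm at most $1$. By Chebyshev's inequality,
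\begin{equation}\label{cheb}
\Big|\frac1L\sum_{j=1}^{L}\big(\xi_{j}-\EE[\xi_{j}|\mathcal{F}_{j-1}]\big)\Big|\leq\frac c8\quad\text{with probability}>1-\frac{\varepsilon}{2}.
\end{equation}

First fix $w\in G$. Let $Y_{j}$ be independent with laws $q_{j}$, and put $\xi_{j}=F_{j}(w+Y_{1}+\dots+Y_{j})$, with the natural filtration. Since $A_{q_{j}}F_{j}\leq0$, all the conditional expectations are non-positive. By \eqref{osc} and \eqref{cheb},
\begin{equation*}
S(w+Y_{1}+\dots+Y_{L})\leq c/4\quad\text{with probability}>1-\varepsilon/2.
\end{equation*}
Next let $W,Z_{1},\dots,Z_{L}$ be independent with laws $\lambda,p_{1}^{n},\dots,p_{L}^{n}$, and put $\xi_{j}=F_{j}(W+Z_{1}+\dots+Z_{j})$, where $\mathcal{F}_{j}$ is generated by $W,Z_{1},\dots,Z_{j}$. Each conditional expectation is at least $c$ outside an event of probability less than $\varepsilon/(2L)$. Using \eqref{osc} and \eqref{cheb} again, we get
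\begin{equation*}
S(W+Z_{1}+\dots+Z_{L})\geq3c/4\quad\text{with probability}>1-\varepsilon.
\end{equation*}
Let $u:\mathbb{R}\to[0,1]$ be continuous, equal to $0$ on $(-\infty,c/4]$ and to $1$ on $[3c/4,\infty)$. Then $f=u\circ S$ belongs to $C_{c}(G)$ and gives the required separation.
\end{proof}
We can now prove the main theorem of this section. The character $\chi$ and the measures $\alpha,\beta$ are present so that the construction can be carried out near a prescribed point of $\MM$.
\begin{tw}\label{constr}
Let $\chi\in\HH\setminus\Gamma$ and $0<\varepsilon<1$. Let $\alpha,\beta$ be probability measures with $|\chi_{\alpha}|=1$ and $\chi_{\beta}=0$, and put $\alpha_{0}=\overline{\chi_{\alpha}}\,\alpha$. Then there are symmetric, compactly supported probability measures $\mu,\nu$ such that:
\begin{enumerate}
\item the inequalities \eqref{norm} and \eqref{bound} hold;
\item $(\alpha\ast\nu)^{k}\perp\mu\ast\tau$ and $(\alpha\ast\nu)^{k}\perp\beta\ast\tau$ for all $k\geq1$ and all positive $\tau\in M(G)$;
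\item $r(\alpha_{0}\ast\nu)\geq1-\varepsilon$.
\end{enumerate}
\end{tw}
\begin{proof}
Put $\theta(x)=\chi(\delta_{x})$. We construct inductively compact symmetric neighbourhoods $V_{n}$ of $0$ and finitely supported measures $Q_{n},P_{n}$. We write
\begin{equation*}
\mu_{n}=Q_{1}\ast\dots\ast Q_{n},\qquad\nu_{n}=P_{1}\ast\dots\ast P_{n},\qquad\nu_{0}=\delta_{0}.
\end{equation*}
The set $V_{1}$ is arbitrary. Suppose that $\nu_{n-1}$ and $V_{n}$ have been chosen. The character $\chi$ has modulus $1$ on the measure $\lambda=(\alpha\ast\nu_{n-1})^{n}$ and vanishes on $L^{1}(G)$. Hence $\lambda$ is singular. Proposition \ref{amp} gives $Q_{n},P_{n}$, carried by
\begin{equation*}
\{x\in V_{n}:|\theta(x)-1|<2^{-n}\varepsilon\},
\end{equation*}
such that $Q_{n}$ controls $P_{n}$ and $\lambda_{n}=(\alpha\ast\nu_{n})^{n}$ is $\frac1n$-separated from $Q_{n}$.

The character $\chi$ has modulus $1$ on $\lambda_{n}$ and is zero on each $\beta\ast\tau$ with $\tau\geq0$, so these measures are mutually singular. By Lemma \ref{sep}, $\lambda_{n}$ is also $\frac1n$-separated from $\beta$. Finally, $\chi(\alpha_{0})=1$ and $|\chi(P_{j})|\geq1-2^{-j}\varepsilon$, so
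\begin{equation*}
\|(\alpha_{0}\ast\nu_{n})^{n}\|\geq|\chi(\alpha_{0}\ast\nu_{n})|^{n}\geq(1-\varepsilon)^{n}.
\end{equation*}
Thus some $g\in C_{0}(G)$ with $|g|\leq1$ satisfies $|\int g\,d(\alpha_{0}\ast\nu_{n})^{n}|>\frac12(1-\varepsilon)^{n}$.

Using Lemma \ref{sep} and the uniform continuity of $g$, we choose $V_{n+1}$ with $2V_{n+1}\subset V_{n}$ so that every probability measure $\lambda'$ carried by $2nV_{n+1}$ satisfies
\begin{gather}
\lambda_{n}\ast\lambda'\text{ is }\tfrac1n\text{-separated from }Q_{n}\text{ and from }\beta,\label{keep1}\\
\|(\alpha_{0}\ast\nu_{n})^{n}\ast\lambda'\|>\tfrac12(1-\varepsilon)^{n}.\label{keep2}
\end{gather}
This completes the inductive step.

We have $V_{n+1}+\dots+V_{m}\subset2V_{n+1}$ for $m>n\geq0$. In particular, all $\mu_{n},\nu_{n}$ are carried by the compact set $2V_{1}$. Let $(\mu,\nu)$ be a weak$^{\ast}$ cluster point of the sequence $(\mu_{n},\nu_{n})$. Both measures are symmetric probability measures, and the first assertion follows from Lemma \ref{stab} and Theorem \ref{lim}.

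For fixed $n$, passing to a further subnet, we can write $\mu=\mu_{n}\ast\mu'$ and $\nu=\nu_{n}\ast\nu'$ with probability measures $\mu',\nu'$ carried by $2V_{n+1}$. So we may take $\lambda'=(\nu')^{n}$ in \eqref{keep1} and \eqref{keep2}. The second of these gives $\|(\alpha_{0}\ast\nu)^{n}\|>\frac12(1-\varepsilon)^{n}$ for all $n$, which proves the third assertion.

By \eqref{keep1}, the measure $(\alpha\ast\nu)^{n}$ is $\frac1n$-separated from $Q_{n}$ and from $\beta$. The first part of Lemma \ref{sep} shows that $(\alpha\ast\nu)^{k}$ is $\frac1n$-separated from $\mu$ and from $\beta$ whenever $n\geq k$. The third part of that lemma now gives the second assertion.
\end{proof}

\section{Idempotents can miss the boundary}
It remains to turn singularity into characters. As in \cite{ow}, we use the modulations $\gamma\mu$ of a measure $\mu$, that is, the measures with density $\gamma\in\Gamma$ with respect to $\mu$.
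\begin{lem}\label{char}
Let $\alpha,\beta,\mu,\nu$ be as in Theorem \ref{constr} and let $\omega\ll\alpha$. Then there is $\psi\in\MM$ such that
\begin{equation*}
\psi_{\mu}=0,\qquad\psi_{\beta}=0,\qquad|\psi(\omega\ast\nu)|=r(\omega\ast\nu).
\end{equation*}
\end{lem}
\begin{proof}
Let $I$ be the closed ideal generated by all $\gamma\mu$ and $\gamma\beta$ with $\gamma\in\Gamma$. For $\tau\in M(G)$ we have $(\gamma\mu)\ast\tau\ll\mu\ast|\tau|$, and similarly for $\beta$. The measures singular to a given one form a closed subspace. So by Theorem \ref{constr} every element of $I$ is singular to $(\alpha\ast\nu)^{k}$ for all $k\geq1$. In particular, $I$ is proper.

Since $(\omega\ast\nu)^{k}\ll(\alpha\ast\nu)^{k}$, the norm of $(\omega\ast\nu)^{k}$ in $M(G)/I$ equals its norm in $M(G)$. Hence the spectral radius of $\omega\ast\nu$ does not drop in the quotient, and it is attained at some $\psi\in\MM$ vanishing on $I$. Now $\int\gamma\psi_{\mu}\,d\mu=0$ for every $\gamma\in\Gamma$, so $\psi_{\mu}=0$ by the uniqueness theorem for Fourier--Stieltjes transforms. In the same way $\psi_{\beta}=0$.
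\end{proof}
This gives the answer to the question from the introduction.
\begin{tw}\label{main}
For every non-discrete locally compact abelian group $G$ there is a symmetric idempotent $h\in\MM$ which does not belong to the Shilov boundary of $M(G)$. In particular, $\partial\neq\overline{\HH}$.

More precisely, there are symmetric, compactly supported probability measures $\mu,\nu$ which satisfy \eqref{norm} and \eqref{bound}, while $h(\mu)=0$ and $h(\nu)=1$.
\end{tw}
\begin{proof}
Apply Theorem \ref{constr} with $\chi=h_{d}$, $\alpha=\delta_{0}$ and any probability measure $\beta\in L^{1}(G)$. Lemma \ref{char} with $\omega=\delta_{0}$ gives $\psi$ such that $\psi_{\mu}=0$ and $|\psi(\nu)|=r(\nu)=1$. Then $|\psi_{\nu}|=1$, so the idempotent $h_{1}=|\sgn\psi|$ is equal to $0$ on $\mu$ and to $1$ on $\nu$.

Let $h_{2}$ be the composition of $h_{1}$ with the automorphism of $M(G)$ induced by $x\mapsto-x$. Since $\mu$ and $\nu$ are symmetric, $h_{2}$ is again an idempotent equal to $0$ on $\mu$ and to $1$ on $\nu$. The idempotent $h=h_{1}h_{2}$ is real-valued and invariant under the reflection, hence symmetric. We have $h(\mu)=0$ and $h(\nu)=1$, so $h\notin\partial$ by \eqref{bound}.
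\end{proof}
Such characters are not exceptional. Apart from the trivial case of $\Gamma$, Taylor's inclusion is not an equality even locally.
\begin{tw}\label{dense}
The set $\HH\setminus\partial$ is dense in $\overline{\HH}\setminus\Gamma$. Consequently, the interior of $\partial$ relative to $\overline{\HH}$ is exactly $\Gamma$, and so is its interior in $\MM$.
\end{tw}
\begin{proof}
By Proposition \ref{basic} it is enough to approximate a character $\chi\in\HH\setminus\Gamma$ on finitely many measures $\omega_{1},\dots,\omega_{m}$. We may assume that this list contains $\delta_{0}$ and a non-zero element of $L^{1}(G)$. Splitting $\sum|\omega_{i}|$ according to the value of $|\chi|$, we get
\begin{equation*}
\sum_{i=1}^{m}|\omega_{i}|=t\alpha'+t'\beta,
\end{equation*}
where $t,t'>0$ and $\alpha',\beta$ are probability measures with $|\chi_{\alpha'}|=1$ and $\chi_{\beta}=0$. Fix $0<\varepsilon<1/2$ and apply Theorem \ref{constr} with $\alpha=\frac12(\delta_{0}+\alpha')$. Lemma \ref{char} with $\omega=\alpha_{0}$ gives $\psi\in\MM$ such that
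\begin{equation*}
\psi_{\mu}=0,\qquad\psi_{\beta}=0,\qquad|\psi(\alpha_{0})|\,|\psi(\nu)|\geq1-\varepsilon.
\end{equation*}
Both factors in the last product are at most $1$, so each is at least $1-\varepsilon$.

Put $\chi'=\sgn\psi\in\HH$. We have $|\chi'-\psi|\leq1-|\psi|$ pointwise, and the integrals of $1-|\psi|$ with respect to $\nu$ and $\alpha$ are at most $\varepsilon$. Hence
\begin{equation*}
|\chi'(\nu)|\geq1-2\varepsilon>0,\qquad|\chi'(\alpha_{0})|\geq1-2\varepsilon.
\end{equation*}
Since $\chi'(\mu)=0$, the first inequality and \eqref{bound} show that $\chi'\notin\partial$.

We check that $\chi'$ is close to $\chi$. Write $\chi'(\alpha_{0})=\frac12(1+\zeta)$, where $\zeta=\int\chi'\overline{\chi}\,d\alpha'$ and $|\zeta|\leq1$. By the parallelogram law,
\begin{equation*}
|1-\zeta|^{2}\leq4-|1+\zeta|^{2}\leq4-4(1-2\varepsilon)^{2}\leq16\varepsilon.
\end{equation*}
Therefore $\int|\chi'-\chi|^{2}\,d\alpha'\leq2-2\,\mathrm{Re}\,\zeta\leq8\sqrt{\varepsilon}$. Both $\chi$ and $\chi'$ are zero on $\beta$, so
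\begin{equation*}
|\chi'(\omega_{i})-\chi(\omega_{i})|\leq t\,(8\sqrt{\varepsilon})^{1/2}\quad\text{for }i=1,\dots,m.
\end{equation*}
As $t$ does not depend on $\varepsilon$, the density is proved. The last statement follows because $\Gamma$ is open in $\MM$ and $\Gamma\subset\partial\subset\overline{\HH}$.
\end{proof}
Combining this theorem with the second part of Proposition \ref{basic}, we find that the new characters suffice to compute the spectral radius modulo $L^{1}(G)$.
\begin{cor}\label{rad}
For every $\omega\in M(G)$ we have
\begin{equation*}
\sup\{|\chi(\omega)|:\chi\in\MM\setminus\Gamma\}=\sup\{|\chi(\omega)|:\chi\in\HH\setminus\partial\}.
\end{equation*}
\end{cor}
For compact $G$, the measures annihilated by all $\chi\notin\Gamma$ form Zafran's ideal $\mathscr{C}$. It consists of the measures with a natural spectrum whose transforms vanish at infinity (see \cite{z} and \cite{ow}). So $\mathscr{C}$ is precisely the common kernel of the characters of idempotent modulus lying outside the Shilov boundary.

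We finish with an application to convolution equations. Host and Parreau \cite{hp} proved that $\omega\ast L^{1}(G)$ is closed if and only if $\omega$ is the convolution of an idempotent measure and an invertible one. In particular, a single measure which is bounded below on $L^{1}(G)$ is invertible. The corresponding statement for two measures is false.
\begin{cor}\label{two}
There are symmetric, compactly supported measures $\mu_{1},\mu_{2}$ on $G$ such that
\begin{equation}\label{below}
\|\omega\|\leq2\|\mu_{1}\ast\omega\|+\|\mu_{2}\ast\omega\|\quad\text{for all }\omega\in M(G),
\end{equation}
and every $g\in C_{0}(G)$ has the form $\mu_{1}\ast g_{1}+\mu_{2}\ast g_{2}$ with $g_{1},g_{2}\in C_{0}(G)$, but the equation $\mu_{1}\ast\tau_{1}+\mu_{2}\ast\tau_{2}=\delta_{0}$ has no solution $\tau_{1},\tau_{2}\in M(G)$.
\end{cor}
\begin{proof}
Take $\mu,\nu,h$ from Theorem \ref{main} and put $\mu_{1}=\delta_{0}-\nu$ and $\mu_{2}=\mu$. By \eqref{norm},
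\begin{equation*}
\|\omega\|\leq\|\mu_{1}\ast\omega\|+\|\nu\ast\omega\|\leq\|\mu_{1}\ast\omega\|+\tfrac12\|\mu_{2}\ast\omega\|+\tfrac12\|\omega\|,
\end{equation*}
which is \eqref{below}. Thus the adjoint of the operator $(g_{1},g_{2})\mapsto\mu_{1}\ast g_{1}+\mu_{2}\ast g_{2}$ is bounded below, and the operator itself is onto. The last equation has no solution because $h(\mu_{1})=h(\mu_{2})=0$.
\end{proof}

\section{Final Remarks}
\begin{enumerate}
\item The characters constructed in Theorems \ref{main} and \ref{dense} are not even joint approximate eigenvalues of $M(G)$ acting on $L^{1}(G)$. Indeed, by \eqref{norm} every such eigenvalue $\varphi$ satisfies $|\varphi(\nu)|^{2}\leq|\varphi(\mu)|$.
\item Let $G$ be compact. By \eqref{below}, the set $\{(\mu_{1}\ast f,\mu_{2}\ast f):f\in L^{1}(G)\}$ is a translation invariant subspace of $L^{1}(G)\oplus L^{1}(G)$ isomorphic to $L^{1}(G)$. It is not complemented. A projection onto it would give a left inverse of the embedding. Averaged over $G$, this inverse would commute with translations, so by Wendel's theorem it would be given by two measures solving the equation in Corollary \ref{two}. The first uncomplemented copy of $L^{1}$ in $L^{1}$ is due to Bourgain \cite{b}.
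\item We do not obtain a complete description of $\partial$. Theorem \ref{lim} replaces Taylor's bound with a strictly smaller closed set, namely the set of all $\varphi\in\overline{\HH}$ which satisfy \eqref{bound} for every pair $\mu,\nu$ occurring in that theorem. We do not know whether this set equals $\partial$. For each such pair the condition \eqref{bound} is only a test on two measures, so further obstructions may well exist.
\item The idempotent in Theorem \ref{main} is obtained from an ideal of measures and not from a Raikov system of sets. Our argument does not decide whether an idempotent of the latter kind can lie outside $\partial$.
\end{enumerate}

\end{document}
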